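\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Higher Nakayama algebras and cyclic polytopes]{Higher Nakayama algebras and triangulations of cyclic polytopes}
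\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oppermann and Thomas matched the triangulations of even-dimensional cyclic polytopes with tilting modules and cluster tilting objects for the higher Auslander algebras of type $A$. We extend this correspondence to all higher Nakayama algebras, acyclic or cyclic, for every Kupisch series and every $d\geq1$.

We show that a basic $\tau_d$-rigid pair over such an algebra $\Lambda$ has at most $|\Lambda|$ indecomposable summands, and that equality holds exactly when the associated $(d+1)$-term complex is silting. The pairs attaining the bound correspond bijectively to sequences of triangulations of $2d$-dimensional cyclic polytopes in which neighbouring terms have matching contractions.

For acyclic algebras, mutations correspond to simultaneous bistellar flips, and the mutation graph is connected. For cyclic algebras and $d\geq2$, we prove that it is disconnected whenever the Kupisch series is large compared to its period.
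\end{abstract}

\maketitle

\section{Introduction}

Triangulations of a convex polygon classify the tilting modules of a linearly oriented quiver of type $A$. Oppermann and Thomas \cite{OT} found the analogue of this fact in dimension $2d$, with the quiver replaced by Iyama's higher Auslander algebra $A_n^d$ \cite{Iy} and the polygon by a cyclic polytope. Their result has three parts. First, a basic rigid object in the cluster category of $A_n^d$ is cluster tilting precisely when it has as many summands as $A_n^d$ has simple modules. Second, these objects correspond to the triangulations of the cyclic polytope $C(n+2d+1,2d)$, and the tilting modules among them to the triangulations of $C(n+2d,2d)$. Third, mutations correspond to bistellar flips, so that the mutation graph is connected by a theorem of Rambau \cite{R}.

The picture for $A_n^d$ has since been refined. Williams \cite{W1,W2} interpreted odd-dimensional triangulations and the higher Stasheff--Tamari orders. Lee and Nevo \cite{LN} showed that maximal rigid objects are cluster tilting when $d=2$. Gorsky and Williams \cite{GW} related the different categorical models.

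For other algebras with a $d$-cluster tilting module, the role of rigid objects is played by the $\tau_d$-rigid pairs of Jacobsen and J\o rgensen \cite{JJ}, and much less is known. August, Haugland, Jacobsen, Kvamme, Palu and Treffinger \cite{AHJKPT} associate silting complexes with functorially finite $d$-torsion classes, and describe these complexes for acyclic higher Nakayama algebras. In general their construction does not reach all pairs with $|\Lambda|$ summands, where $|\Lambda|$ is the number of simple modules. They also point out that such a pair is not known to be maximal. Rundsveen and Vaso \cite{RV} classify the pairs with $|\Lambda|$ summands, and prove that they are silting, for the truncated linear Nakayama algebras that have a $d$-cluster tilting module. For $d=1$, Adachi \cite{Ad} treated all Nakayama algebras.

In this paper we extend the correspondence of \cite{OT} to all the higher Nakayama algebras of Jasso and K\"ulshammer \cite{JK}. This class contains the algebras $A_n^d$, and also algebras of arbitrarily large or infinite global dimension, including selfinjective ones.

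\subsection{Higher Nakayama algebras}
Fix $d\geq1$. A higher Nakayama algebra $\Lambda$ is given by a \emph{Kupisch series}: a sequence $\ell=(\ell_b)_{b\in\Z}$ of non-negative integers with $\ell_b\leq\ell_{b-1}+1$. In the \emph{acyclic} case almost all $\ell_b$ vanish. In the \emph{cyclic} case $\ell$ comes with a chosen period $p\geq1$. The algebra has a distinguished $d$-cluster tilting module, and all $\tau_d$-rigid pairs below are taken with respect to it.

Our replacement for a single triangulation is a \emph{coherent sequence} $(S_b)_{b\in\Z}$. Here $S_b$ is a triangulation of $C(\ell_b+2d+1,2d)$. Whenever $\ell_b\geq1$, merging the last two vertices of $S_b$ must give the same triangulation as merging the first $\ell_{b-1}-\ell_b+2$ vertices of $S_{b-1}$. In the cyclic case we also require $S_{b+p}=S_b$.

\begin{theorem}[see Theorem~\ref{thm.comb} and Corollary~\ref{cor.bijection}]\label{thm.A}
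Let $\Lambda$ be any higher Nakayama algebra. A basic $\tau_d$-rigid pair has at most $|\Lambda|$ indecomposable summands, and there is a bijection
\[
\left\{\begin{matrix}\text{coherent sequences}\\ \text{of triangulations}\end{matrix}\right\}
\longleftrightarrow
\left\{\begin{matrix}\text{basic $\tau_d$-rigid pairs}\\ \text{with $|\Lambda|$ summands}\end{matrix}\right\}.
\]
\end{theorem}

The algebra $A_n^d$ has Kupisch series $(\dots,0,1,2,\dots,n,0,\dots)$. A coherent sequence is then determined by its term on $C(n+2d+1,2d)$, and Theorem~\ref{thm.A} becomes the bijection of \cite[Theorem~1.2]{OT}. The version for modules, \cite[Theorem~1.1]{OT}, is extended in Corollary~\ref{cor.modules}. For constant Kupisch series we obtain a trace formula for the number of pairs (Proposition~\ref{prop.trace}).

\subsection{Silting complexes}
A $\tau_d$-rigid pair $(N,Q)$ determines a complex $T(N,Q)$: the sum of $Q[d]$ and the first $d+1$ terms of the minimal projective resolution of $N$.

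\begin{theorem}[see Theorem~\ref{thm.silting}]\label{thm.B}
Over any higher Nakayama algebra $\Lambda$, a basic $\tau_d$-rigid pair $(N,Q)$ has $|\Lambda|$ summands if and only if $T(N,Q)$ is a silting complex.
\end{theorem}

In particular such a pair is maximal, which answers the question of \cite{AHJKPT} for this class. For $d=1$ the criterion holds over every algebra \cite{AIR}. For longer complexes it is not a formal statement: Chang and Tang \cite{CT} give a self-orthogonal module of finite projective dimension which has the full number of summands but is not tilting.

\subsection{Local moves}
Two basic pairs with $|\Lambda|$ summands are related by a \emph{mutation} if they differ in exactly one indecomposable summand.

\begin{theorem}[see Theorems~\ref{thm.flip}, \ref{thm.connected} and \ref{thm.disconnected}]\label{thm.C}
\leavevmode
\begin{enumerate}
\item In the acyclic case, mutations correspond to flips of coherent sequences. The mutation graph is connected, and the distance from $(N,Q)$ to $(0,\Lambda)$ is the number of summands of $N$.
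\item In the cyclic case, if $d\geq2$ and $\ell_b\geq(2d+1)p-2d+1$ for some $b$, then no sequence of mutations joins $(\Lambda,0)$ to $(0,\Lambda)$.
\end{enumerate}
\end{theorem}

Thus the first two parts of the result of Oppermann and Thomas hold for every higher Nakayama algebra, while connectedness does not. We leave two questions open. We do not determine for exactly which cyclic Kupisch series the mutation graph is connected. We also do not know whether Theorem~\ref{thm.B} holds for every algebra with a $d$-cluster tilting module.

\subsection{Outline}
Section~\ref{sec.polytopes} contains the combinatorial part of Theorem~\ref{thm.A}, and Section~\ref{sec.algebras} the algebraic part. We treat mutation in Section~\ref{sec.moves} and silting in Section~\ref{sec.silting}. Section~\ref{sec.cyclic} concerns phenomena special to the cyclic case. Each section begins with its main statements, and the longer proofs follow in subsections.

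We use the results of \cite{OT} on a single polytope as input, and cite them with the numbering of the arXiv version. The main new ingredient is a formula which expresses the number of missing summands of a pair as a sum of non-negative local terms.

\section{Cyclic polytopes}\label{sec.polytopes}

Let $V$ be a totally ordered set with $m$ elements, and write $C(V)$ for the cyclic polytope $C(m,2d)$ with vertex set $V$. We write simplices as increasing tuples. A $d$-simplex is \emph{internal} if no two of its vertices are adjacent in the cyclic order on $V$. The set of these is denoted by $\Int(V)$. We write $X\wr Y$, and say that $X$ and $Y$ \emph{intertwine}, if $x_0<y_0<x_1<\dots<x_d<y_d$. Put $t(m)=\binom{m-d-2}{d}$ for $m\geq2d+2$, and $t(m)=0$ otherwise.

\begin{theorem}[{\cite[Theorems 2.3, 2.4, 4.1 and Lemma 2.20]{OT}}]\label{thm.OT}
A non-intertwining subset of $\Int(V)$ has at most $t(m)$ elements. For $m\geq2d+1$, taking internal $d$-faces is a bijection from the triangulations of $C(V)$ to the non-intertwining subsets with $t(m)$ elements. Two triangulations are related by a bistellar flip if and only if they differ in exactly one internal $d$-face.
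\end{theorem}

We identify a triangulation with its set of internal $d$-faces. For $m\leq2d+1$ we regard the empty set as the only triangulation. For example, the internal simplices containing a given vertex $v$ form a triangulation, the \emph{fan} at $v$.

Let $q\colon V\to V'$ be a weakly increasing surjection. If $q(X)$ is an internal $d$-simplex then so is $X$, and $q(X)\wr q(Y)$ implies $X\wr Y$. The \emph{contraction} of $\cS\subseteq\Int(V)$ is
\[ q_*\cS=\{q(X)\mid X\in\cS\}\cap\Int(V'). \]
Contractions compose, and they preserve non-intertwining sets. They also preserve triangulations (Lemma~\ref{lem.deficiency}), on which they are the operation of merging vertices from \cite{RS,OT}.

Now fix a Kupisch series $\ell$. In the cyclic case, all sets and families that we classify are required to be invariant under translation by $p$. In that case $\#\cT$ denotes the number of orbits in $\cT$, and $\sum_b$ runs over $p$ consecutive integers. In the acyclic case $\#\cT=|\cT|$, and $\sum_b$ runs over $\Z$.

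\begin{definition}
Put $I_b=[b-\ell_b-2d+2,\,b]$ and $J_b=I_b\setminus\{b\}$. A \emph{window} is an interval of integers contained in some $I_b$. For a window $I$ let $\widehat I=I\cup\{-\infty,\infty\}$. Let $\pi_I\colon\Z\cup\{\pm\infty\}\to\widehat I$ fix $I$, send everything below $I$ to $-\infty$, and send everything above $I$ to $\infty$.

A \emph{coherent family} consists of a triangulation $S_I$ of $C(\widehat I)$ for each window $I$, such that $S_J=(\pi_J)_*S_I$ whenever $J\subseteq I$.
\end{definition}

Windows with fewer than $2d$ elements carry no internal simplices, and neither does the empty window. Since $\min I_b$ is weakly increasing in $b$, an interval $[a,b]$ is a window if and only if $a\geq\min I_b$. In particular $J_b\subseteq I_{b-1}$.

Coherent families are the same as coherent sequences, by $S_b=S_{I_b}$. Indeed, the condition on a sequence says that $S_b$ and $S_{b-1}$ have the same contraction to $\widehat{J_b}$. Given such a sequence, define $S_{[a,b]}$ by contracting $S_b$. This is compatible with deleting $a$ by construction, and with deleting $b$ by the condition.

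Call a tuple of integers \emph{separated} if its successive entries increase by at least $2$. Let $\cO$ be the union of the sets $\Int(\widehat I)$ over all windows $I$. Its elements $Z$ are of three kinds:
\[
\begin{array}{ll}
Z=(z_0,\dots,z_d)\text{ with finite entries}, & K(Z)=[z_0,z_d];\\
Z=(-\infty,z_1,\dots,z_d), & K(Z)=[z_1-1,z_d];\\
Z=(z_0,\dots,z_{d-1},\infty), & K(Z)=[z_0,z_{d-1}+1].
\end{array}
\]
In each case the finite entries are separated and $K(Z)$ is a window. We have $Z\in\Int(\widehat I)$ if and only if $K(Z)\subseteq I$. Let $\cU\subseteq\cO$ be the set of elements of the third kind. For $\cT\subseteq\cO$ put
\[ \cT_I=\{\pi_I(Z)\mid Z\in\cT\}\cap\Int(\widehat I). \]
Then $\cT_J=(\pi_J)_*\cT_I$ for $J\subseteq I$, and $\cU_I$ is the fan at $\infty$.

\begin{definition}
For $X,Y\in\cO$ write $X\wr_\ell Y$ if $X\wr Y$ and $[y_0,x_d]$ is a window. A subset of $\cO$ is \emph{compatible} if it contains no such pair. It is \emph{complete} if moreover it has $\#\cU$ elements (orbits, in the cyclic case).
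\end{definition}

If $X\wr Y$, then $\pi_I(X)\wr\pi_I(Y)$ holds exactly when $[y_0,x_d]\subseteq I$. Hence $\cT$ is compatible if and only if every $\cT_I$ is non-intertwining.

\begin{theorem}\label{thm.comb}
Every compatible set $\cT$ satisfies $\#\cT\leq\#\cU$. The map $\cT\mapsto(\cT_I)_I$ is a bijection from complete sets to coherent families. Its inverse sends $(S_I)_I$ to
\begin{equation}\label{eq.inverse}
\{Z\in\cO\mid Z\in S_I\text{ for every window }I\supseteq K(Z)\}.
\end{equation}
\end{theorem}

\subsection{Deficiency}
The \emph{deficiency} of a non-intertwining set $\cS\subseteq\Int(V)$ is $\delta(\cS)=t(m)-|\cS|\geq0$. Write $\cS^L$, $\cS^R$ and $\cS^{LR}$ for the contractions of $\cS$ which merge the first two vertices, the last two vertices, and both of these pairs, respectively.

\begin{lemma}\label{lem.deficiency}
\leavevmode
\begin{enumerate}
\item Every contraction satisfies $\delta(q_*\cS)\leq\delta(\cS)$.
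\item If $\delta(\cS^R)=\delta(\cS)$, then $\delta(\cS^{LR})=\delta(\cS^L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=[1,m]$. Being internal and being non-intertwining are invariant under rotating or reversing $V$. So for (1) it suffices to treat $\cS^L$, and for (2) we may exchange $L$ and $R$. We may assume that $m\geq2d+2$ in (1) and $m\geq2d+3$ in (2), since otherwise the deficiencies in the conclusion of (2), or on the left of (1), vanish.

We recall \cite[Lemmas 2.18--2.20]{OT}. Let $\cX$ be a non-intertwining set of separated $(d+1)$-tuples in $[1,m]$. Form $\cX/1$ by replacing $1$ by $2$ and keeping the tuples which remain separated. Let $\lk\cX$ consist of the $d$-tuples $A$ in $[3,m]$ such that $(1,A)\in\cX$, and either $(2,A)\in\cX$ or $3\in A$. Both sets are non-intertwining, and $|\cX|=|\cX/1|+|\lk\cX|$. Moreover
\begin{equation}\label{eq.size}
|\cX|\leq\binom{m-d-1}{d},\quad\text{and equality implies }|\cX/1|=\binom{m-d-2}{d}.
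\end{equation}
Statement \eqref{eq.size} also holds, trivially, for $d=0$.

Let $\cX$ consist of $\cS$ and all separated tuples containing both $1$ and $m$. The added tuples intertwine nothing, and $\delta(\cS)=\binom{m-d-1}{d}-|\cX|$. The set associated in this way with $\cS^L$ is $\cX/1$. Therefore
\begin{equation}\label{eq.link}
\delta(\cS)-\delta(\cS^L)=\binom{m-d-2}{d-1}-|\lk\cX|.
\end{equation}
This is non-negative by \eqref{eq.size}, applied to $d$-tuples in $[3,m]$. This proves (1).

Suppose now that \eqref{eq.link} is zero. Replace $m$ by $m-1$ in the elements of $\lk\cX$, and keep the separated results. By the mirror image of \eqref{eq.size} we obtain $\binom{m-d-3}{d-1}$ tuples. The set $\cX^R$ associated with $\cS^R$ arises from $\cX$ by the same operation, so all these tuples lie in $\lk\cX^R$. Now \eqref{eq.link} for $\cS^R$ gives $\delta(\cS^R)=\delta(\cS^{LR})$.
\end{proof}

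\subsection{Proof of Theorem~\ref{thm.comb}}
The following identity does not require compatibility. For a window $K$, let $\mathbf1_K(I)$ be $1$ if $K\subseteq I$, and $0$ otherwise. For non-empty $K$ we have
\begin{equation}\label{eq.one}
\sum_{b\in\Z}\bigl(\mathbf1_K(I_b)-\mathbf1_K(J_b)\bigr)=1,
\end{equation}
because only $b=\max K$ contributes.

\begin{lemma}\label{lem.count}
Every $\cT\subseteq\cO$ satisfies $\#\cT=\sum_b\bigl(|\cT_{I_b}|-|\cT_{J_b}|\bigr)$.
\end{lemma}

\begin{proof}
For $Z\in\cO$ let $\varepsilon_Z(I)$ be $1$ if $Z\in\cT_I$, and $0$ otherwise. If $Z\in\cT$, then $\varepsilon_Z=\mathbf1_{K(Z)}$.

Suppose that $Z\notin\cT$ but $\varepsilon_Z\neq0$. Then $Z$ has an infinite entry. If $Z=(C,\infty)$ with $C=(c_1,\dots,c_d)$, let $r$ be the largest integer with $(C,r)\in\cT$. We have $Z\in\cT_I$ exactly when $K(Z)\subseteq I$ and $\max I<r$. Hence $\varepsilon_Z=\mathbf1_{K(Z)}-\mathbf1_{[c_1,r]}$, and $[c_1,r]$ is a window. The case $z_0=-\infty$ is symmetric.

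By \eqref{eq.one}, the sum $\sum_{b\in\Z}(\varepsilon_Z(I_b)-\varepsilon_Z(J_b))$ is therefore $1$ for $Z\in\cT$ and $0$ for $Z\notin\cT$. Now sum over all $Z$. In the cyclic case sum over orbit representatives, using $\varepsilon_{Z+p}(I+p)=\varepsilon_Z(I)$.
\end{proof}

\begin{lemma}\label{lem.complete}
A compatible set $\cT$ satisfies $\#\cT\leq\#\cU$, with equality if and only if every $\cT_I$ is a triangulation.
\end{lemma}

\begin{proof}
Write $\delta(I)=\delta(\cT_I)=|\cU_I|-|\cT_I|$. Lemma~\ref{lem.count}, applied to $\cU$ and to $\cT$, gives
\[ \#\cU-\#\cT=\sum_b\bigl(\delta(I_b)-\delta(J_b)\bigr). \]
Each term is non-negative by Lemma~\ref{lem.deficiency}(1). This proves the bound, and shows that equality holds if all $\delta(I)$ vanish.

Conversely, suppose that equality holds. Then $\delta(I_b)=\delta(J_b)$ for all $b$. Deleting left endpoints one at a time, Lemma~\ref{lem.deficiency}(2) gives $\delta([a,b])=\delta([a,b-1])$ for every window $[a,b]$. Since short windows have deficiency zero, induction on $b-a$ shows that all windows do.
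\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.comb}]
By Lemma~\ref{lem.complete}, the bound holds and a complete set gives a coherent family. Conversely, let $(S_I)_I$ be coherent and let $\cT$ be the set \eqref{eq.inverse}. We claim that $\cT_I=S_I$. Fix $Z\in\Int(\widehat I)$.

Suppose that $Z$ has finite entries. Then it is its own only preimage under each contraction between windows containing $K(Z)$. So the conditions $Z\in S_I$, $Z\in S_{K(Z)}$, $Z\in\cT$ and $Z\in\cT_I$ are equivalent.

Suppose that $Z=(C,\infty)$. Let $r^*$ be maximal such that $[c_1,r^*]$ is a window, and write $S(r)=S_{[c_1,r]}$ for $c_d+1\leq r\leq r^*$. Contracting at the left end creates no other preimage of $Z$. So for any window $I'\supseteq K(Z)$ we have $Z\in S_{I'}$ if and only if $Z\in S(\max I')$. By coherence and the previous paragraph, for $c_d+2\leq r\leq r^*$,
\[ Z\in S(r-1)\iff Z\in S(r)\ \text{ or }\ (C,r)\in\cT. \]
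In particular $Z\in\cT$ if and only if $Z\in S(r^*)$. Iterating, we see that $Z\in S_I$ if and only if $(C,r)\in\cT$ for some $r$ with $\max I<r\leq\infty$. This is the condition $Z\in\cT_I$. The case $z_0=-\infty$ is symmetric, so the claim holds.

Thus $\cT$ is compatible, and it is complete by Lemma~\ref{lem.complete}. Any complete set giving the family $(S_I)_I$ is contained in $\cT$ by \eqref{eq.inverse}, and so equals $\cT$.
\end{proof}

\section{Higher Nakayama algebras and their $\tau_d$-rigid pairs}\label{sec.algebras}

We recall the construction of \cite{JK}, in coordinates adapted to Section~\ref{sec.polytopes}. Let $k$ be a field and $D=\Hom_k(-,k)$.

\begin{definition}
The $k$-category $\cA$ has as objects the separated $d$-tuples $C=(c_1,\dots,c_d)$ for which $[c_1,c_d+1]$ is a window. We set $\cA(C,C')=k$ if
\[
c_i\leq c'_i\ \ (1\leq i\leq d),\qquad c'_i+1<c_{i+1}\ \ (1\leq i<d),\qquad [c_1,c'_d+1]\text{ is a window},
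\]
and $\cA(C,C')=0$ otherwise. The composite of two basis morphisms is the basis morphism whenever the space containing it is non-zero. The \emph{higher Nakayama algebra} $\Lambda$ is the algebra of $\cA$ in the acyclic case, and of the orbit category $\cA/p\Z$ in the cyclic case.
\end{definition}

Thus $|\Lambda|=\#\cU$. Write $P_C=\cA(-,C)$. Let $Y=(y_0,\dots,y_d)$ be separated, with $[y_0+1,y_d]$ a window. The module $M_Y$ is $k$ at the objects $C$ with
\[ y_0<c_1<y_1<\dots<c_d<y_d, \]
and is zero elsewhere; basis morphisms between these objects act as the identity. The projective modules are those with $y_0=\min I_{y_d}-1$. Explicitly,
\[ P_C=M_{(\min I_{c_d+1}-1,\ c_1+1,\ \dots,\ c_d+1)}. \]

In the cyclic case we pass to $\Lambda$ by the push-down functor $F$ of covering theory \cite{Ga}. It is exact and preserves minimal projective resolutions. It identifies two of the modules $M_Y$ only if they are translates. For bounded complexes of projectives, $\Hom(FT,FT')$ is the direct sum of the spaces of morphisms from $T$ to the translates of $T'$. In the acyclic case $F$ denotes the identity.

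The modules $FM_Y$ are the indecomposable summands of a $d$-cluster tilting $\Lambda$-module $M$ \cite{JK}. (There the tuples are indexed by $y_i-2i$, and $\ell$ is taken so that $\Lambda$ is connected; otherwise $\Lambda$ is a product of such algebras.) Put $\tau_d=\tau\Omega^{d-1}$. Following \cite{JJ}, a \emph{$\tau_d$-rigid pair} $(N,Q)$ consists of $N\in\add M$ and a projective module $Q$ with
\[ \Hom_\Lambda(N,\tau_dN)=0=\Hom_\Lambda(Q,N). \]
Its summands are those of $N$ and those of $Q$, counted separately. Pairs are considered up to isomorphism.

For $X\in\cO$ and $0\leq j\leq d$ put
\[ C^j(X)=(x_0,\dots,x_{j-1},x_{j+1}-1,\dots,x_d-1). \]
Let $T_X$ be the complex with $P_{C^j(X)}$ in degree $-j$ and with basis morphisms as differentials. A term is read as zero if $C^j(X)$ has an infinite entry. Thus
\[ T_{(-\infty,c_1+1,\dots,c_d+1)}=P_C\qquad\text{and}\qquad T_{(C,\infty)}=P_C[d]. \]

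\begin{theorem}\label{thm.dictionary}
\leavevmode
\begin{enumerate}
\item If $X\in\cO$ has finite entries, then $T_X$ consists of the first $d+1$ terms of the minimal projective resolution of $M_X$.
\item For $X,Y\in\cO$ and $i>0$, we have $\Hom(T_X,T_Y[i])\neq0$ if and only if $i=d$ and $Y\wr_\ell X$.
\end{enumerate}
\end{theorem}

So the three kinds of elements of $\cO$ label the non-projective summands of $M$, the projectives, and the shifted projectives. A basic pair $(N,Q)$ is labelled by a subset $\cT\subseteq\cO$, and $T(N,Q)=\bigoplus FT_X$, with one $X$ from each orbit of $\cT$. Recall that a complex $T$ is \emph{presilting} if $\Hom(T,T[i])=0$ for all $i>0$.

\begin{corollary}\label{cor.bijection}
The pair $(N,Q)$ is $\tau_d$-rigid if and only if $T(N,Q)$ is presilting, if and only if $\cT$ is compatible. Consequently Theorem~\ref{thm.A} holds.
\end{corollary}

\begin{proof}
Let $P_\bullet$ be the minimal projective resolution of $N$, and let $\nu$ be the Nakayama functor. Then $\tau_dN$ is the kernel of $\nu P_d\to\nu P_{d-1}$. Hence the cokernel of $\Hom(P_{d-1},N)\to\Hom(P_d,N)$ is $D\Hom(N,\tau_dN)$. For $T=T(N,Q)$ this gives
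\[ \Hom(T,T[d])\cong D\Hom(N,\tau_dN)\oplus\Hom(Q,N). \]
The equivalences now follow from Theorem~\ref{thm.dictionary}, and the last statement from Theorem~\ref{thm.comb}.
\end{proof}

For pairs with $Q=0$ in the acyclic case, a single polytope suffices.

\begin{corollary}\label{cor.modules}
Let $\Lambda\neq0$ be acyclic, and let $W$ be a finite interval containing all windows with at least $2d$ elements. The basic $\tau_d$-rigid modules with $|\Lambda|$ summands correspond bijectively to the triangulations of $C(\{-\infty\}\cup W)$ in which every internal $d$-face avoiding $-\infty$ lies in a window.
\end{corollary}

\begin{proof}
Put $m=|W|+1$, and consider the $(d+1)$-tuples in $\{-\infty\}\cup W$ which contain no two consecutive elements of this ordered set. Those containing both extreme vertices intertwine nothing. So by Theorem~\ref{thm.OT}, triangulations correspond to non-intertwining sets of $\binom{m-d-1}{d}$ such tuples.

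Exactly $\binom{m-d-1}{d}$ of the tuples begin with $-\infty$, and $|\Lambda|$ of these lie in $\cO$. Let $\mathcal E$ consist of the others that begin with $-\infty$. If $Y\wr X$ and $X\in\cO$ has finite entries, then the finite part $[y_1-1,y_d]$ and the interval $[x_0,y_d]$ lie in the window $K(X)$. It follows that a set $\cT\subseteq\cO\setminus\cU$ is compatible if and only if $\cT\cup\mathcal E$ is non-intertwining.

Hence a complete $\cT\subseteq\cO\setminus\cU$ gives a triangulation $\cT\cup\mathcal E$ of the stated kind. Conversely, such a triangulation has at least $|\Lambda|$ tuples outside $\mathcal E$, and these form a compatible set. By Theorem~\ref{thm.comb} there are exactly $|\Lambda|$ of them, so the triangulation contains $\mathcal E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.dictionary}}
For a window $I$ with $n+2d-1$ elements, $n\geq1$, let $\cA_I$ be the full subcategory on the objects $C$ with $[c_1,c_d+1]\subseteq I$. It is also the quotient of $\cA$ by the remaining objects, and its algebra is $A_n^d$. If $I$ is translated to $[2,n+2d]$, then the modules $M_Y$ carry the same labels as in \cite{OT}, and our object $C$ is the vertex $(c_1-1,\dots,c_d-1)$ there.

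\begin{proof}[Proof of (1)]
Let $I=I_{x_d}$. By \cite[Proposition 3.17]{OT}, the projective $\cA_I$-modules at $C^d(X),\dots,C^0(X)$ form a resolution of $M_X$ over $\cA_I$. For $j<d$ the last entry of $C^j(X)$ is $x_d-1$. So $P_{C^j(X)}$ is supported on $\cA_I$, and equals the corresponding projective $\cA_I$-module. For $j=d$, the module $P_{C^d(X)}$ maps onto the corresponding projective $\cA_I$-module, and has the same image in $P_{C^{d-1}(X)}$. Thus $T_X$ has cohomology $M_X$ in degree $0$, and none in degrees strictly between $-d$ and $0$. Its differentials are radical, which gives minimality.
\end{proof}

\begin{proof}[Proof of (2)]
If $y_d=\infty$, both conditions fail. Otherwise let $Y^\circ$ be $Y$, with an entry $y_0=-\infty$ replaced by $\min I_{y_d}-1$. Then $Y\wr_\ell X$ if and only if $Y^\circ\wr X$. In the rest of the proof $y_0,\dots,y_d$ denote the entries of $Y^\circ$.

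The cohomology of $T_Y$ is $M_{Y^\circ}$ in degree $0$, and otherwise lies in degree $-d$. Since $T_X$ lives in degrees $[-d,0]$, for $i>0$ the space $\Hom(T_X,T_Y[i])$ is the $i$-th cohomology of $\Hom(T_X,M_{Y^\circ})$. Consider the conditions
\[
L_s\colon\ y_s<x_s<y_{s+1}\quad(0\leq s<d),\qquad
R_s\colon\ y_{s-1}+1<x_s\leq y_s\quad(0<s\leq d).
\]
The $j$-th term of this complex is $k$ if $L_s$ holds for all $s<j$ and $R_s$ holds for all $s>j$. Otherwise it is zero. Let $E$ be the set of $j$ for which it is $k$.

Since $L_s$ and $R_s$ exclude each other, $E$ is empty, a single index, or two consecutive indices. In the last case the differential is an isomorphism and the complex is exact.

Suppose that $j\in E$ with $0<j<d$. Then $y_{j-1}+1<x_j<y_{j+1}$, so $R_j$ or $L_j$ holds. Accordingly $j-1\in E$ or $j+1\in E$. Hence there is cohomology in positive degree only when $E=\{d\}$, and then it lies in degree $d$.

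Finally, if $L_0,\dots,L_{d-1}$ hold, then $x_d>y_{d-1}+1$, so $R_d$ fails exactly when $x_d>y_d$. Thus $E=\{d\}$ if and only if $Y^\circ\wr X$.
\end{proof}

\section{Local moves}\label{sec.moves}

The number of summands in which two pairs differ can be read from their triangulations. Let $\cT,\cT'$ be complete, and put $\rho(I)=|\cT'_I\setminus\cT_I|$. Lemma~\ref{lem.count}, applied to $\cT\cup\cT'$ and to $\cT$, gives
\begin{equation}\label{eq.distance}
\#(\cT'\setminus\cT)=\sum_b\bigl(\rho(I_b)-\rho(J_b)\bigr).
\end{equation}
So in both the acyclic and the cyclic case, mutations are characterized by this sum being $1$. For the rest of this section $\Lambda$ is acyclic.

\begin{definition}
Two coherent families $(S_I)$ and $(S'_I)$ are related by a \emph{flip} if there is a window $K$ such that $S_I$ and $S'_I$ are related by a bistellar flip for all $I\supseteq K$, and are equal for all other $I$.
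\end{definition}

\begin{theorem}\label{thm.flip}
Two basic $\tau_d$-rigid pairs with $|\Lambda|$ summands are related by a mutation if and only if their coherent families are related by a flip.
\end{theorem}

\begin{theorem}\label{thm.connected}
Every basic $\tau_d$-rigid pair $(N,Q)$ with $|\Lambda|$ summands is joined to $(0,\Lambda)$ by $|N|$ mutations, and by no fewer.
\end{theorem}

The second theorem follows from a more precise statement, which we need again in Section~\ref{sec.silting}.

\begin{proposition}\label{prop.step}
Let $\cT\neq\cU$ be complete. There are $X\in\cT\setminus\cU$ and $Y\in\cU\setminus\cT$ such that $(\cT\setminus\{X\})\cup\{Y\}$ is complete and $T_Y\in\thick\{T_Z\mid Z\in\cT\}$.
\end{proposition}

\subsection{Proofs for Section~\ref{sec.moves}}

\begin{proof}[Proof of Theorem~\ref{thm.flip}]
If the families are related by a flip, then $\rho=\mathbf1_K$. So \eqref{eq.one} and \eqref{eq.distance} show that the pairs are related by a mutation.

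Conversely, let $\cT=\mathcal R\cup\{X\}$ and $\cT'=\mathcal R\cup\{Y\}$ be distinct complete sets. Their union is too large to be compatible, so we may assume that $X\wr_\ell Y$. Put $K=[y_0,x_d]$. In $\cT_I\cup\cT'_I$, the only pair which can intertwine is $\pi_I(X),\pi_I(Y)$, and it does so exactly when $K\subseteq I$.

If $K\not\subseteq I$, the union is non-intertwining, so $\cT_I=\cT'_I$ by Theorem~\ref{thm.OT}. If $K\subseteq I$, then $\cT_I=\mathcal R_I\cup\{\pi_I(X)\}$ and $\cT'_I=\mathcal R_I\cup\{\pi_I(Y)\}$ are distinct triangulations. They differ in one element, so they are related by a bistellar flip.
\end{proof}

To find a flip we adapt the lexicographic argument of Rambau \cite{R}.

\begin{proof}[Proof of Proposition~\ref{prop.step}]
Let $b$ be the largest finite last entry of an element of $\cT$. Put $I=I_b$ and $S=\cT_I$. By the choice of $b$ and $I$:
\begin{equation}\label{eq.lift}
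\text{if $Z\in\cT$ and $\pi_I(Z)\in S$ ends in $b$ or $\infty$, then $\pi_I(Z)=Z$.}
\end{equation}

\emph{Step 1: a flip of $S$.} Some element of $S$ ends in $b$. Each internal $d$-face of a triangulation has the form $(p_0,p_2,\dots,p_{2d})$ for one of its $2d$-simplices $(p_0,\dots,p_{2d})$, by \cite[Proposition 2.13]{OT}. So $S$ has $2d$-simplices with $p_{2d}=b$. Among them choose $\Delta$ so that $(p_0,-p_1,p_2,-p_3,\dots)$ is lexicographically least.

The hyperplane through $2d$ points of the moment curve corresponds to a polynomial with those roots. Hence the side on which a further vertex lies is given by the parity of the number of those points which exceed it. Fix an odd index $j$. The vertices $p_j$ and $\infty$ lie on opposite sides of $\Delta\setminus\{p_j\}$. So this facet is not on the boundary, and lies in a second simplex $\Delta'=(\Delta\setminus\{p_j\})\cup\{w\}$ of $S$. The new vertex $w$ occupies an even position $j'$ in $\Delta'$.

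Suppose that $w\neq\infty$. Then $\Delta'$ also ends in $b$. If $j'<j$, the first position in which $\Delta'$ differs from $\Delta$ is $j'$, and the entry there is smaller. If $j'>j$, it is $j$, and the entry there is larger. Both cases contradict the choice of $\Delta$. So $w=\infty$ for every odd $j$.

Put $X=(p_0,p_2,\dots,p_{2d})$ and $Y=(p_1,p_3,\dots,p_{2d-1},\infty)$, so that $X\wr Y$. We have shown that $S$ contains the simplices $(X\cup Y)\setminus\{y\}$ for all $y\in Y$. These form one of the two triangulations of $C(X\cup Y)$. Flipping it gives the triangulation $(S\setminus\{X\})\cup\{Y\}$.

\emph{Step 2: the mutation.} We have $X\in\cT$ by \eqref{eq.lift}, and $Y\notin\cT$ because $X\wr_\ell Y$. Since $Y$ ends in $\infty$, no relation $Y\wr Z$ is possible. Suppose that $Z\wr_\ell Y$ with $Z\in\cT$. Then $z_d\leq b$, so $[y_0,z_d]\subseteq I$ and $\pi_I(Z)\wr Y$. By Step~1 this forces $\pi_I(Z)=X$, and so $Z=X$ by \eqref{eq.lift}. Therefore $(\cT\setminus\{X\})\cup\{Y\}$ is complete.

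\emph{Step 3: generation.} Call $Z$ a \emph{mixture} if $z_i\in\{x_i,y_i\}$ for all $i$. A mixture other than $Y$ omits a vertex of $Y$, so it is a face of $S$ by Step~1. If it is internal, it lies in $\cT$ by \eqref{eq.lift}.

Put $n=\ell_b$ and $m=n+2d+1$, and identify $\widehat I$ with $[1,m]$. Let $\Gamma=A^d_{n+1}$, whose modules $M_Z$ are labelled by the separated tuples in $[1,m]$. By \cite[Proposition 3.19]{OT} there is an exact sequence of $\Gamma$-modules
\[ 0\to M_X\to E_d\to\dots\to E_1\to M_Y\to0, \]
in which each $E_r$ is a direct sum of modules $M_Z$ for separated mixtures $Z\neq X,Y$.

Define an additive functor $\proj\Gamma\to\proj\Lambda$ as follows. It kills the projectives at objects $C$ with $c_d=m-1$, and identifies the full subcategory on the remaining objects with $\cA_I$. This is well defined, because there is no non-zero morphism from a killed object to a remaining one. By \cite[Proposition 3.17]{OT}, the induced triangle functor sends the projective resolution of $M_Z$ to $T_Z$ if $Z$ is internal, and to zero if $Z$ contains both $1$ and $m$. The exact sequence therefore places $T_Y$ in the thick subcategory generated by the $T_Z$ for internal mixtures $Z\neq Y$.
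\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.connected}]
The summands of $N$ are labelled by $\cT\setminus\cU$. Proposition~\ref{prop.step} gives a mutation which lowers their number by one. No mutation lowers it by more.
\end{proof}

\section{Silting complexes}\label{sec.silting}

We now allow $\Lambda$ to be acyclic or cyclic. A presilting complex $T$ is \emph{silting} if $\thick T=K^b(\proj\Lambda)$.

\begin{theorem}\label{thm.silting}
For a basic $\tau_d$-rigid pair $(N,Q)$ labelled by $\cT$, the following are equivalent:
\begin{enumerate}
\item $(N,Q)$ has $|\Lambda|$ summands;
\item every $\cT_I$ is a triangulation;
\item $T(N,Q)$ is silting.
\end{enumerate}
\end{theorem}

We use two results of Aihara and Iyama \cite[Theorems 2.18 and 2.27]{AI}. If $T$ is silting and $T\oplus T'$ is presilting, then $T'\in\add T$. Also, a basic silting complex has $|\Lambda|$ indecomposable summands. By the first result, a pair satisfying (1) cannot be enlarged.

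Mutation alone cannot prove the theorem in the cyclic case, as Theorem~\ref{thm.disconnected} will show. Instead we cut off the coherent family far from a given projective, and show that this projective is generated by nearby summands.

\subsection{Proof of Theorem~\ref{thm.silting}}
Conditions (1) and (2) are equivalent by Lemma~\ref{lem.complete}, and (3) implies (1) by the second result just quoted. Suppose that $\cT$ is complete. The complex $T(N,Q)$ is presilting by Corollary~\ref{cor.bijection}, so we must show that it generates.

\begin{proof}[The acyclic case]
If $\cT=\cU$, the complex is $\Lambda[d]$. Otherwise apply Proposition~\ref{prop.step}. The thick subcategory generated by $T(N,Q)$ contains the complex of a complete set with fewer elements outside $\cU$. That complex generates by induction.
\end{proof}

\begin{proof}[The cyclic case]
Fix an object $C$ of $\cA$. It suffices to show that $P_C\in\thick\{T_Z\mid Z\in\cT\}$ in $K^b(\proj\cA)$, since we can then apply $F$.

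Let $L$ be the largest size of a window, and let $W$ be the interval of radius $(2d+4)L$ about $c_1$. Define an acyclic Kupisch series by
\[ \ell'_b=\max\bigl(0,\ \min(\ell_b,\ b-\min W-2d+2)\bigr)\quad\text{for }b\leq\max W, \]
and $\ell'_b=0$ for $b>\max W$. Among intervals with at least $2d$ elements, its windows are the windows of $\ell$ contained in $W$. Its category $\cA'$ is a full subcategory of $\cA$, so $K^b(\proj\cA')$ embeds in $K^b(\proj\cA)$. The embedding respects the notation $P_C$ and $T_Z$.

Restrict the family $(\cT_I)_I$ to these windows. By Theorem~\ref{thm.comb} it comes from a complete set $\cT'$ for $\ell'$. By \eqref{eq.inverse}, an element $Z\in\cT'$ lies in $\cT$ if $K(Z)$ has distance at least $L$ from both ends of $W$. By the acyclic case, $T'=\bigoplus_{Z\in\cT'}T_Z$ is silting over $\cA'$.

Put $G^0=P_C$, and construct triangles
\[ G^i\xrightarrow{\,f_i\,}H^i\to G^{i+1}\to G^i[1]\qquad(0\leq i<d), \]
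where $f_i$ is a minimal left $\add T'$-approximation. We claim that
\[ \Hom(G^i,T'[j])=0\ \text{ for }j>0,\qquad\Hom(T',G^i[j])=0\ \text{ for }j>d-i. \]
For $i=0$ this holds because $T'$ lives in degrees $[-d,0]$. The inductive step follows from the long exact sequences, since $T'$ is presilting and $f_i$ is an approximation. For $i=d$ the claim shows that $T'\oplus G^d$ is presilting, so $G^d\in\add T'$. Put $H^d=G^d$. Then $P_C\in\thick(H^0\oplus\dots\oplus H^d)$.

It remains to locate the summands of the $H^i$. Each is some $T_Z$, and by minimality it receives a non-zero morphism from $G^i$. A non-zero morphism $P_E\to P_{E'}$ forces $|e_1-e'_1|\leq L$. Every term $P_E$ of $T_Z$ has $e_1\in K(Z)$.

Suppose that all terms $P_E$ of $G^i$ have $|e_1-c_1|\leq r$. Then for each summand $T_Z$ of $H^i$, the interval $K(Z)$ lies within distance $r+2L$ of $c_1$. The same bound then holds for the terms of the cone $G^{i+1}$. By induction, all the intervals $K(Z)$ which occur lie within distance $(2d+2)L$ of $c_1$. So all these $Z$ belong to $\cT$.
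\end{proof}

\section{Cyclic phenomena}\label{sec.cyclic}

Let $\ell\geq1$ be constant. Define a matrix $B$ whose rows and columns are indexed by the triangulations of $C(\ell+2d,2d)$. Its $(S,S')$ entry is the number of triangulations $\cS$ of $C(\ell+2d+1,2d)$ with $\cS^L=S$ and $\cS^R=S'$. Coherent sequences of period $p$ are closed walks of length $p$ in the corresponding directed multigraph. So Theorem~\ref{thm.A} gives the following count.

\begin{proposition}\label{prop.trace}
The cyclic higher Nakayama algebra with constant Kupisch series $\ell$ and period $p$ has $\operatorname{tr}(B^p)$ basic $\tau_d$-rigid pairs with $|\Lambda|$ summands.
\end{proposition}

\begin{example}\label{ex.fans}
Let $\ell=2$. The polytope $C(2d+3,2d)$ has $2d+3$ triangulations \cite[Section~8.1]{OT}, and these are the fans at its vertices. In $C(2d+2,2d)$ a fan depends only on the parity of its vertex. The two contractions of the fan at $v$ are the fans at $\max(v-1,1)$ and $\min(v,2d+2)$. They coincide only for $v=1$ and $v=2d+3$. Counting the remaining vertices by parity gives
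\[
B=\begin{pmatrix}1&d+1\\ d&1\end{pmatrix},\qquad
\operatorname{tr}(B^p)=\Bigl(1+\sqrt{d(d+1)}\Bigr)^p+\Bigl(1-\sqrt{d(d+1)}\Bigr)^p.
\]
\end{example}

For $d=1$ the mutation graph of a Nakayama algebra is connected, because it is finite \cite{AIR}. For larger $d$ this fails, whatever the period.

\begin{theorem}\label{thm.disconnected}
Let $d\geq2$. Let $\ell$ have period $p$, and suppose that $\ell_b\geq(2d+1)p-2d+1$ for some $b$. Then $(\Lambda,0)$ and $(0,\Lambda)$ lie in different components of the mutation graph.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm.disconnected}}
By hypothesis there is a window $I=[a,\,a+(2d+1)p-1]$. Divide it into $2d+1$ blocks of length $p$. Let
\[ q\colon\Z\cup\{\pm\infty\}\to[1,2d+3] \]
send everything below $I$ to $1$, the successive blocks to $2,\dots,2d+2$, and everything above $I$ to $2d+3$.

For a complete set $\cT$, let $\Phi(\cT)$ be the set of internal simplices of the form $q(Z)$ with $Z\in\cT$. This is a contraction of $\cT_I$, so it is a triangulation of $C(2d+3,2d)$. We have
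\[ \max\bigl(q(x+p)-1,\,1\bigr)=\min\bigl(q(x),\,2d+2\bigr)\quad\text{for all }x. \]
Since $\cT$ is invariant under translation by $p$, it follows that $\Phi(\cT)^L=\Phi(\cT)^R$. By Example~\ref{ex.fans}, $\Phi(\cT)$ is the fan at $1$ or the fan at $2d+3$. The first occurs for $(\Lambda,0)$ and the second for $(0,\Lambda)$. So it suffices to show that mutation preserves $\Phi$.

Suppose that $\cT$ and $\cT'$ are related by a mutation, that $\Phi(\cT)$ is the fan at $1$, and that $\Phi(\cT')$ is the fan at $2d+3$. These two fans have no internal simplex in common. Hence both of
\[ (1,3,\dots,2d-1,2d+1)\qquad\text{and}\qquad(1,3,\dots,2d-1,2d+2) \]
are images of elements of the single orbit $\cT\setminus\cT'$. Write them as $q(X)$ and $q(X+jp)$. Since $d\geq2$, the fibre of $q$ over $2d-1$ is a block of length $p$. This block contains both $x_{d-1}$ and $x_{d-1}+jp$, so $j=0$. But the two simplices are different, a contradiction. \qed

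\end{document}
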